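\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{epic}
\newcommand{\qed}{\hfill$\rule{.05in}{.1in}$ \vspace{.3cm}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\ga}{\gamma}
\newcommand{\nN}{\overline{N}}

\title{Recognizing $P_7$-Free Irredundance Perfect\\ Graphs Is coNP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is {\it irredundance perfect} if the irredundance number and the domination number agree on each of its induced subgraphs. Zverovich, Skums and Volkmann described the $P_6$-free graphs with this property by eleven forbidden induced subgraphs, and asked for a characterization in the $P_7$-free case. We prove that recognizing irredundance perfect graphs is coNP-hard, even for $P_7$-free graphs, and that the same holds for recognizing the minimal forbidden induced subgraphs. Thus, unless NP${}={}$coNP, irredundance perfect graphs have no good characterization, and $P_6$ is the longest path whose exclusion yields one.

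\vspace*{.3cm} {\footnotesize \noindent Keywords: {\it irredundance perfect graphs, irredundance number, domination number, $P_7$-free graphs, coNP-hardness}}
\end{abstract}

Throughout, graphs are finite and simple. We write $x\sim y$ for adjacent vertices, and say that $x$ {\it misses} $y$ if $x\ne y$ and $x\nsim y$. The subgraph induced by a vertex set $X$ is $\ind X$. Open and closed neighborhoods of vertices and of sets are denoted by $N(\cdot)$ and $N[\cdot]$. A graph is {\it $P_t$-free} if it has no induced path on $t$ vertices.

We say that $X$ {\it dominates} $Y$ when $Y\subseteq N[X]$. The {\it domination number} $\ga(G)$ is the least size of a set that dominates $V(G)$. The {\it private neighborhood} of a vertex $x\in X$ is
$$PN(x)=N[x]-N[X-x],$$
and $X$ is {\it irredundant} if all these sets are nonempty. The least size of an inclusion-maximal irredundant set is the {\it irredundance number} $ir(G)$. Maximality is tested by the following standard criterion.

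\begin{prop}[\cite{Coc}, see also \cite{ZSV}]
\label{max}
An irredundant set $X$ of $G$ is maximal if and only if each vertex of $N[U]$, where $U=V(G)-N[X]$, dominates $PN(x)$ for at least one $x\in X$.
\end{prop}

Every graph satisfies $ir(G)\le\ga(G)$. If equality holds for all induced subgraphs of $G$, then $G$ is {\it irredundance perfect}. If it holds for all induced subgraphs $H$ with $ir(H)\le k$, then $G$ is {\it $k$-irredundance perfect}. A graph is {\it minimal irredundance imperfect} if it is not irredundance perfect but all its proper induced subgraphs are.

The central problem about irredundance perfect graphs is to characterize them. Sufficient conditions in terms of forbidden subgraphs go back to Bollob\'as and Cockayne \cite{Bol} and Favaron \cite{Fav}. They were strengthened by Puech \cite{Pue} and by Volkmann and Zverovich \cite{Vol2}. For the related class of domination perfect graphs, a complete answer is known.

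\begin{thm}[Zverovich and Zverovich \cite{Zve}]
The graphs in which every induced subgraph has an independent minimum dominating set are characterized by $17$ forbidden induced subgraphs.
\end{thm}

Henning obtained a result of the same kind for small irredundance number.

\begin{thm}[Henning \cite{Hen}]
\label{hen}
The $2$-irredundance perfect graphs are characterized by $30$ forbidden induced subgraphs.
\end{thm}

Henning also conjectured that all $4$-irredundance perfect graphs are irredundance perfect, which was disproved in \cite{Vol1}. The work closest to ours is the following recent theorem.

\begin{thm}[Zverovich, Skums and Volkmann \cite{ZSV}]
\label{zsv}
Within the class of $P_6$-free graphs, the irredundance perfect graphs are characterized by eleven forbidden induced subgraphs.
\end{thm}

The paper \cite{ZSV} ends with the problem of characterizing $P_7$-free irredundance perfect graphs. Our main result shows that this problem, and with it the general one, is intractable.

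\begin{thm}
\label{main}
For $P_7$-free graphs $G$, it is

{\rm (a)} coNP-hard to decide whether $G$ is irredundance perfect;

{\rm (b)} coNP-hard to decide whether $G$ is minimal irredundance imperfect;

{\rm (c)} coNP-complete to decide whether $G$ is $k$-irredundance perfect, for each fixed $k\ge4$.
\end{thm}

To our knowledge, no hardness result was known for recognizing irredundance perfect graphs, even among all graphs. By (a), irredundance perfection has no certificate that can be checked in polynomial time, unless NP${}={}$coNP. This alone would leave room for an explicit infinite list of minimal forbidden subgraphs that are hard to detect. By (b), however, membership in the list has no such certificate either. Theorems \ref{zsv} and \ref{main} together give a dichotomy.

\begin{cor}
Irredundance perfection of $P_t$-free graphs can be tested in polynomial time if $t\le6$, and is coNP-hard to test if $t\ge7$.
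\end{cor}

The proof of Theorem \ref{main} uses no earlier result except Proposition \ref{max}. We construct a $P_7$-free graph $G(D)$ from an auxiliary graph $D$, determine all its minimal irredundance imperfect induced subgraphs (Theorem \ref{struct}), and then encode a formula in $D$. Parts (a) and (b) of the first lemma are essentially Lemmas 1 and 2 of \cite{ZSV}.

\begin{lem}
\label{gen}
Let $H$ be minimal irredundance imperfect, let $X$ be a maximal irredundant set with $|X|=ir(H)$, and put $U=V(H)-N[X]$.

{\rm (a)} No vertex of $\ind X$ is isolated. Hence $PN(x)\cap X=\emptyset$ for $x\in X$.

{\rm (b)} There are distinct $f_1,f_2\in X$ and vertices $p_i\in PN(f_i)$, $r_i\in U$ $(i=1,2)$ such that $PN(f_i)\subseteq N(r_i)$, $r_1\nsim p_2$ and $r_2\nsim p_1$.

{\rm (c)} If $Y$ dominates $X\cup N[U]$ and $|Y|\le|X|$, then there is a vertex $e\notin N[Y]$. It has a neighbor in $X-f_1$ and a neighbor in $X-f_2$.
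\end{lem}

\pf (a) Suppose that $x$ is isolated in $\ind X$, so that $x\in PN(x)$. Deleting $N[x]$ changes neither $U$ nor the other private neighborhoods, and no remaining vertex dominates $PN(x)$. By Proposition \ref{max}, $X-x$ is maximal irredundant in $H'=H-N[x]$. Then $\ga(H)\le\ga(H')+1=ir(H')+1\le|X|$, a contradiction.

(b) We have $U\ne\emptyset$. No vertex $v$ dominates $U$: such a vertex would dominate some $PN(x)$, and $(X-x)\cup\{v\}$ would dominate $H$. Take a minimal set $F\subseteq X$ such that each vertex of $U$ dominates $PN(f)$ for some $f\in F$. If $F=\{f\}$, then any vertex of $PN(f)$ dominates $U$. So $F$ has two distinct elements $f_1,f_2$. By minimality, some $r_i\in U$ dominates $PN(f_i)$ but not $PN(f_{3-i})$. Choose $p_i\in PN(f_i)-N(r_{3-i})$.

(c) The vertex $e$ exists because $|Y|<\ga(H)$. It lies outside $X\cup U$, so it has a neighbor in $X$. It also lies outside $PN(f_i)$, since $PN(f_i)\subseteq N[U]$. Hence $f_i$ is not its only neighbor in $X$. \qed

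We now describe the construction. A {\it scheme} is a graph $D$ without cycles of length 3 or 4, together with a partition of its vertex set $M$ into classes $A$ and $C$, and a {\it root} $m_0\in A$ that has exactly one neighbor $m_1$ in $A$. Neighborhoods in $D$ are denoted by $N_D(\cdot)$. A set $S\subseteq M$ is {\it closed} if $m_0\in S$ and, for every $m\in M$,
$$m\in S\quad\Longleftrightarrow\quad N_D(m)\mbox{ meets both }S\cap A\mbox{ and }S\cap C.$$

For each pair $m\in A$, $m'\in C$ with no common neighbor in $D$, create a new vertex, and call $m,m'$ its {\it ends}. Let $T$ be the set of these vertices, and let $T_m$ consist of those that have $m$ as an end. The graph $G=G(D)$ has vertex set $L\cup B\cup W$, where
$$L=\{u_1,q_1,g,q_2,u_2\},\qquad B=\{z_1,z_2,z_3,y_1,y_2,s,s'\},$$
$$W=A\cup C\cup T\cup\{a,b\}.$$
Put $R=B\cup W$ and $T^+=T\cup\{b\}$. The edges are as follows (see Figure \ref{fig}).

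\begin{enumerate}
\item $\ind L$ is the path $u_1q_1gq_2u_2$. The vertex $g$ is adjacent to all of $W$, and no other edges leave $L$.
\item $\ind B$ consists of the triangle $z_1z_2z_3$ and the edges $y_iz_i$, $y_is$, $y_is'$ for $i=1,2$.
\item A vertex $w\in W$ is adjacent to all of $B-I(w)$ and to no vertex of $I(w)$. Here $I(w)$ is $\{z_1\}$ for $w\in A$, $\{z_2\}$ for $w\in T$ and $\{z_3\}$ for $w\in C$, while $I(a)=\{y_1,z_2\}$ and $I(b)=\{y_2,z_1\}$.
\item Any two vertices of $W$ are adjacent, with these exceptions: vertices adjacent in $D$ miss each other; $T^+$ is independent; each vertex of $T$ misses its ends; $a$ misses all of $A$; and $b$ misses $m_0$.
\end{enumerate}

\noindent The path $L$ is attached in the same way as each half of Slater's well-known tree with $ir=4$ and $\ga=5$ (see \cite{Hay}).

\begin{figure}[h!]
\begin{center}
\setlength{\unitlength}{1cm}
\thicklines
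\begin{picture}(12.5,3.7)
\multiput(0.8,0.2)(0,0.8){5}{\circle*{0.2}}
\drawline(0.8,0.2)(0.8,3.4)
\put(0.15,3.3){$u_1$}\put(0.15,2.5){$q_1$}\put(0.25,1.7){$g$}
\put(0.15,0.9){$q_2$}\put(0.15,0.1){$u_2$}
\put(2.3,1.2){\framebox(4.9,1.2){$W=A\cup C\cup T\cup\{a,b\}$}}
\drawline(2.3,2.4)(0.8,1.8)(2.3,1.2)
\drawline(0.8,1.8)(2.3,1.8)
\put(8.5,1.8){\circle*{0.2}}
\multiput(9.5,2.6)(1.2,0){3}{\circle*{0.2}}
\multiput(9.5,1)(1.2,0){3}{\circle*{0.2}}
\drawline(11.9,2.6)(9.5,2.6)(8.5,1.8)(9.5,1)(11.9,1)
\drawline(9.5,1)(9.5,2.6)
\drawline(10.7,2.6)(11.9,1)
\drawline(10.7,1)(11.9,2.6)
\put(7.9,1.7){$z_3$}
\put(9.35,2.9){$z_1$}\put(10.55,2.9){$y_1$}\put(11.8,2.9){$s$}
\put(9.35,0.5){$z_2$}\put(10.55,0.5){$y_2$}\put(11.8,0.5){$s'$}
\end{picture}
\end{center}
\caption{The graph $G(D)$. Edges inside $W$ and between $W$ and $B$ are not drawn.}
\label{fig}
\end{figure}

For a closed set $S$, let $G_S$ be obtained from $G$ by deleting $M-S$ and all vertices of $T$ with an end in $M-S$.

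\begin{thm}
\label{struct}
Let $D$ be a scheme.

{\rm (a)} The graph $G(D)$ is $P_7$-free.

{\rm (b)} If $S$ is closed, then $ir(G_S)\le4<\ga(G_S)$.

{\rm (c)} Every minimal irredundance imperfect induced subgraph of $G(D)$ equals $G_S$ for some closed set $S$.
\end{thm}

\pf We need two lemmas about non-neighbors in $G$.

\begin{lem}
\label{I}
Let $w,w'\in W$.

{\rm (a)} The set $I(w)$ is nonempty and independent. If it has more than one vertex, then it has exactly two and dominates $B$.

{\rm (b)} If $w$ misses $w'$, then each vertex of $I(w)-I(w')$ is adjacent to each vertex of $I(w')-I(w)$.
\end{lem}

\pf Part (a) is immediate. Part (b) holds for $w,w'\in M\cup T$ because $z_1z_2z_3$ is a triangle. For the remaining pairs, note that $z_1$ is adjacent to both vertices of $I(a)$, that $z_2$ is adjacent to both vertices of $I(b)$, and that $I(m_0)\subseteq I(b)$. \qed

For distinct $x,y\in R$, let $\nN(x)$ be the set of vertices of $R$ missed by $x$, and put $K(x,y)=\nN(x)\cap\nN(y)$. Thus $K(x,y)$ is the part of $R$ not dominated by $\{x,y\}$. We have
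$$
\begin{array}{ll}
\nN(s)=\{s',z_1,z_2,z_3\}, & \nN(z_1)=\{s,s',y_2,b\}\cup A,\\
\nN(s')=\{s,z_1,z_2,z_3\}, & \nN(z_2)=\{s,s',y_1,a\}\cup T,\\
\nN(y_1)=\{y_2,z_2,z_3,a\}, & \nN(z_3)=\{s,s',y_1,y_2\}\cup C,\\
\nN(y_2)=\{y_1,z_1,z_3,b\}, & \nN(a)=\{y_1,z_2\}\cup A,\\
 & \nN(b)=\{y_2,z_1,m_0\}\cup T.
\end{array}
$$
For $m\in M$ and $t\in T$, this gives the following table.

\begin{center}
\small
\begin{tabular}{c|l|l}
$x$ & elements of $K(x,m)$ & elements of $K(x,t)$\\ \hline
$z_1$ & $N_D(m)\cap A$; $b$ if $m=m_0$ & $b$; the end of $t$ in $A$\\
$a$ & $N_D(m)\cap A$ & $z_2$; the end of $t$ in $A$\\
$z_3$ & $N_D(m)\cap C$ & the end of $t$ in $C$\\
$z_2$ & $T_m$; $a$ if $m\in A$ & $T-t$\\
$b$ & $T_m$; $z_1$ if $m\in A$; $m_0$ if $m\in N_D(m_0)$ & $T-t$; $m_0$ if $t\in T_{m_0}$
\end{tabular}
\end{center}

Two vertices of $D$ have at most one common neighbor in $D$, and the ends of a vertex of $T$ have none. Hence the pairs inside $M\cup T$ behave as follows.

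\begin{itemize}
\item[(K1)] If $m\in A$ and $m'\in C$, then $K(m,m')$ is a single vertex: either their common neighbor in $D$, or the vertex of $T$ with ends $m,m'$.
\item[(K2)] If $m,m'$ are in the same class, then $K(m,m')$ consists of their common neighbor in $D$, if any, together with $z_1,a$ (for the class $A$) or $z_3$ (for the class $C$).
\item[(K3)] $K(m,t)-T^+$ has at most one vertex, an end of $t$ lying in $N_D(m)$.
\item[(K4)] For $t,t'\in T$, the set $K(t,t')-T^+$ consists of $z_2$ and at most one common end.
\end{itemize}

\begin{lem}
\label{types}
If $K=K(x,y)$ has at least three vertices, then the pair $\{x,y\}$ is of one of the following types.

{\bf Type 0.} $|K|=3$, and $s,s'$ both lie in $\{x,y\}$ or both lie in $K$.

{\bf Type 1.} $\{x,y\}=\{z_1,a\}$ and $K=A$.

{\bf Type 2.} The pair consists of some $m\in M$ and one of $z_1,z_3,a$, and $K$ is $N_D(m)\cap A$ or $N_D(m)\cap C$. In particular, $K$ is a clique of $G$.

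{\bf Type 3.} $x,y\in A$ and $K=\{z_1,a,m\}$, where $x,y\in N_D(m)$.

{\bf Type 4.} $x,y\in T$, and $K-z_2$ has at most one vertex outside $T^+$.

{\bf Type 5.} $\{x,y\}=\{b,m_1\}$, and $\ind K$ is complete bipartite with parts $T_{m_1}$ and $\{z_1,m_0\}$.

{\bf Type 6.} $K$ has at most one vertex outside $T^+$.
\end{lem}

\pf If $x\in\{s,s',y_1,y_2\}$, then no other vertex misses three vertices of $\nN(x)$, except that $K(s,s')=\{z_1,z_2,z_3\}$. For pairs inside $\{z_1,z_2,z_3,a,b\}$ we have
$$K(z_1,a)=A,\qquad K(z_2,b)=T,\qquad K(z_i,z_3)=\{s,s',y_{3-i}\}\quad(i=1,2),$$
and $|K|\le2$ for the other six pairs. All remaining pairs are covered by the table and (K1)--(K4). Here we use the assumption on the root: $K(z_1,m_0)=\{m_1,b\}$ has two elements, and $K(b,m)$ contains both $z_1$ and $m_0$ only when $m=m_1$. \qed

{\bf Proof of (a).} Suppose that $x_1x_2\dots x_7$ is an induced path in $\ind R$. Then $x_1\sim x_2$, and $K(x_1,x_2)$ contains an induced $P_4$. In Lemma \ref{types}, only type 1 permits this, since a pair of type 4 is nonadjacent and $T^+$ is independent. So $\{x_1,x_2\}=\{z_1,a\}$. By symmetry $\{x_6,x_7\}=\{z_1,a\}$ as well, which is absurd.

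Any other induced $P_7$ contains $g$. Each of its two sides at $g$ either lies in $L$ and has at most two vertices, or consists of a vertex of $W$ followed by vertices of $B$. By Lemma \ref{I}(a), no vertex of $W$ misses both ends of an edge of $\ind B$. Therefore a side has at most three vertices, and if it has three, then the other side lies in $L$. The path thus has at most six vertices, a contradiction.

\medskip
{\bf Proof of (b).} Consider $X=\{g,q_2,z_1,z_2\}$ in $G_S$. Each vertex of $W$ is adjacent to $g$ and to $z_1$ or $z_2$. Hence
$$PN(g)=\{q_1\},\quad PN(q_2)=\{u_2\},\quad PN(z_i)=\{y_i\},\quad U=\{u_1,s,s'\}.$$
The vertices $u_1$ and $q_1$ dominate $PN(g)$. Every other vertex of $N[U]$ lies in $W\cup\{s,s',y_1,y_2\}$ and dominates $y_1$ or $y_2$. By Proposition \ref{max}, $ir(G_S)\le4$.

A dominating set of $G_S$ meets both $\{u_1,q_1\}$ and $\{u_2,q_2\}$, and these vertices have no neighbors in $R$. Also, $g$ has no neighbor in $B$, and no single vertex dominates $B$. To prove $\ga(G_S)\ge5$, it therefore suffices to show that $K(x,y)$ meets $V(G_S)$ whenever $x,y\in R\cap V(G_S)$ together dominate $B$.

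For each $m\in S$, fix a vertex $m^*\in S\cap N_D(m)$ in the other class. Since $D$ has no triangle, $m$ and $m^*$ are the ends of a vertex $t_m\in T\cap V(G_S)$. We have $m_1\in S$ and $t_{m_0}\ne t_{m_1}$, so $G_S$ contains at least two vertices of $T$. The pairs that dominate $B$ are the pairs $\{y_1,z_2\}$ and $\{y_2,z_1\}$, the pairs $w\in W$, $x\in B$ with $I(w)\subseteq N[x]$, and the pairs $w,w'\in W$ with $I(w)\cap I(w')=\emptyset$. All of them occur in the next table, in which $m,m'\in S$ and $t\in T\cap V(G_S)$.

\begin{center}
\small
\begin{tabular}{l|l}
pair & a vertex of $G_S$ missed by both\\ \hline
$y_1$ with $z_2$ or with $m\in A$ & $a$\\
$y_2$ with $z_1$ or with $t$ & $b$\\
$a$ with $z_1$ or $b$ & $m_0$\\
$b$ with $z_2$ & $t_{m_0}$\\
$m$ with $z_1$ or $a$ & a vertex of $N_D(m)\cap S\cap A$\\
$m$ with $z_3$ & a vertex of $N_D(m)\cap S\cap C$\\
$m$ with $z_2$ or $b$ & $t_m$\\
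$t$ with $z_1$ or $z_3$ & an end of $t$\\
$t$ with $z_2$ or $b$ & another vertex of $T\cap V(G_S)$\\
$m$ with $t$ & $t_m$ if $t\ne t_m$, and $m^*$ otherwise\\
$m\in A$ with $m'\in C$ & the vertex given by (K1)
\end{tabular}
\end{center}

\noindent In the last row, the vertex belongs to $G_S$ because $S$ is closed. This proves (b).

\medskip
{\bf Proof of (c).} Let $H$ be a minimal irredundance imperfect induced subgraph of $G$, and take $X,U,f_i,p_i,r_i$ as in Lemma \ref{gen}. Neighborhoods and private neighborhoods now refer to $H$, whereas $K(\cdot,\cdot)$ still refers to $G$. Choose $p_x\in PN(x)$ for each $x\in X$, with $p_{f_i}=p_i$, and put $Y=\{p_x:x\in X\}$. By Proposition \ref{max}, $Y$ dominates $X\cup N[U]$. Let $e$ be the vertex given by Lemma \ref{gen}(c).

Neither $u_1$ nor $u_2$ lies in $X$. Indeed, $u_i\in X$ would force $q_i\in X$ by Lemma \ref{gen}(a), and then $PN(u_i)=\emptyset$.

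\begin{claim}
\label{cl1}
The vertex $g$ belongs to $X$.
\end{claim}

\pf Suppose not. Then $q_1,q_2\notin X$ by Lemma \ref{gen}(a), so $X\subseteq R$ and $p_1,p_2,e\in R\cup\{g\}$. Put $Q=X\cup\{e\}$. The vertices $r_1$ and $r_2$ miss all of $Q$. Moreover, for $i=1,2$,
\begin{equation}
\label{eq}
\mbox{$p_i$ is adjacent to $f_i$ and misses all of $Q-f_i$, and $\ind{Q-f_i}$ has an edge.}
\end{equation}
We first show that $g$ is none of $r_1,r_2,p_1,p_2,e$.

If $r_1=g$, then $Q\subseteq B$ and $p_1\in W$, so (\ref{eq}) contradicts Lemma \ref{I}(a). Thus $r_1\ne g$, and likewise $r_2\ne g$.

Let $p_1=g$. Then $f_1\in W$, while $Q-f_1$ and $r_2$ lie in $B$. Since $f_1$ misses both ends of the edge $p_2r_2$, we get $p_2\in W$. The independent set $I(p_2)$ contains $Q-\{f_1,f_2\}$, so $e$ has no neighbor in $X-\{f_1,f_2\}$. By Lemma \ref{gen}(c), $e\sim f_1$. Now $f_1$ misses $p_2$, and
$$e\in I(p_2)-I(f_1),\qquad r_2\in I(f_1)-I(p_2).$$
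Lemma \ref{I}(b) gives $e\sim r_2$, a contradiction. Thus $p_1\ne g$, and likewise $p_2\ne g$.

If $e=g$, then $p_1,p_2,r_1,r_2\in B$, and $e$ has a neighbor $w\in X\cap W$. For an index $i$ with $f_i\ne w$, the vertex $w$ misses both ends of the edge $p_ir_i$, contrary to Lemma \ref{I}(a).

Hence $p_1,p_2,r_1,r_2,e\in R$ and $Q\subseteq K(r_1,r_2)$. As $|Q|\ge3$, Lemma \ref{types} applies to $\{r_1,r_2\}$. We exclude each type.

{\bf Type 0.} The vertices $s$ and $s'$ have the same neighbors. But $p_1$ is adjacent to exactly one of $r_1,r_2$, and for any two of $f_1,f_2,e$, one of $p_1,p_2$ is adjacent to exactly one of them. So this type cannot occur.

{\bf Types 1 and 2.} Here $Q$ lies in one class of $D$. We have $p_1\in K(e,f_2)$ and $p_1\sim f_1$. By (K2), $p_1$ is the common neighbor of $e$ and $f_2$ in $D$. For type 2, that neighbor is $m\in\{r_1,r_2\}$, which is impossible. For type 1, the vertex $p_1\in M$ is adjacent to exactly one of $z_1,a$, which is also impossible.

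{\bf Type 3.} Here $\{f_1,f_2,e\}=\{z_1,a,m\}$, and $m\ne m_0$ because $N_D(m)$ contains two vertices of $A$. By (\ref{eq}), some $p_i$ misses $m$ and one of $z_1,a$. Then $p_i\in N_D(m)$, so $p_i,m,r_{3-i}$ form a triangle in $D$, a contradiction.

{\bf Type 5.} We may assume $r_1=m_1$ and $r_2=b$. By (\ref{eq}), $p_2$ misses some $t\in T_{m_1}$ and one of $z_1,m_0$. It also misses $m_1$, and $p_2\notin T^+$ since $p_2\sim b$. By (K3), $p_2$ is the end of $t$ in $C$. Thus $p_2\sim z_1$, and so $p_2$ misses $m_0$. Now $p_2,m_0,m_1$ form a triangle in $D$, a contradiction.

{\bf Types 4 and 6.} For type 4, each of $p_1,p_2$ is adjacent to one vertex of $T$ and misses another, so $p_1,p_2\in M$. Both are then adjacent to $z_2$, and (\ref{eq}) gives $z_2\notin Q$. So for both types, $Q$ has at most one vertex outside the independent set $T^+$. Since $\ind X$ has an edge, there is such a vertex $c$, and $c\in X$. Then $e\in T^+$, and $c$ is the only neighbor of $e$ in $X$. By Lemma \ref{gen}(c), $c\notin\{f_1,f_2\}$. Hence $f_1,f_2\in T^+$, which gives $p_1,p_2\notin T^+$, and
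$$\{p_1,p_2,r_1,r_2\}\subseteq K(c,e).$$
The pair $\{c,e\}$ has exactly one vertex in $T^+$, and $K(c,e)$ has at least four vertices, two of them outside $T^+$. So this pair has type 5, with $\{p_1,p_2\}=\{z_1,m_0\}$ and $r_1\in T_{m_1}$. But then $r_1\sim p_2$, a contradiction. \qed

\begin{claim}
\label{cl2}
We have $X\cap R=\{z_1,z_2\}$, and $H$ contains $z_3,y_1,y_2$ and at least one of $s,s'$.
\end{claim}

\pf We may assume $f_2\ne g$. If $q_i\in X$, then $PN(q_i)=\{u_i\}$ by Claim \ref{cl1}, and $u_i$ has no neighbor in $U$. Therefore $f_2\in R$. Since $g$ dominates $W$, we have $p_x\in B$ for every $x\in X\cap R$, and also $r_2\in B$.

Suppose that some $q_i\in PN(g)$ has degree one in $H$. Then no vertex of $N[U]$ dominates $PN(g)$. In this case replace $p_g$ by $g$ in $Y$. The new set still dominates $X\cup N[U]$, and we choose $e$ for it.

We show that $e\in B$. By Lemma \ref{I}(a), every vertex of $W$ is adjacent to $p_2$ or $r_2$, so $e\notin W$. If $e=u_i$, then $q_i\in X$ and hence $u_i\in Y$, which is impossible. If $e=q_i$, then $q_i\in PN(g)$, and $u_i\notin V(H)$ because otherwise $u_i\in U$. But then $g\in Y$, which is again impossible. Thus $e\in B$.

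Suppose that $X$ contains a vertex $w\in W$. It cannot miss both $p_2$ and $r_2$, so $w=f_2$. The vertex $e$ has a neighbor $x\in X-f_2$, and $x\in R$. Now $w$ misses the two vertices $r_2,p_x\in B$. By Lemma \ref{I}(a), one of them dominates $e$, contrary to the choice of $e$.

Hence $Z=X\cap R$ lies in $B$, and $\ind Z$ has no isolated vertex. The vertices of $Z$, the vertices $p_x$ for $x\in Z$, and $r_2,e$ are $2|Z|+2$ distinct vertices of the seven-element set $B$. So $Z=\{f_2,f\}$ for some $f$. The vertex $f$ is adjacent to $f_2$, $e$ and $p_f$, and $p_f$ misses $f_2$ and $e$.

Assume $e\nsim f_2$. Then $f$ is the center of an induced $K_{1,3}$ in $\ind B$, so $f=y_i$ and $\{f_2,e,p_f\}=\{z_i,s,s'\}$ for some $i$. Since $p_2\sim f_2$ and $p_2\nsim e$, the pair $\{f_2,e\}$ is not $\{s,s'\}$. It follows that $\{f,f_2,e\}$ dominates $B$, although $r_2$ misses these three vertices.

Therefore $e\sim f_2$, and $\{f,f_2,e\}$ is the only triangle $\{z_1,z_2,z_3\}$ of $\ind B$. If $z_3\in Z$, then $z_3$ has no private neighbor in $B$. So $Z=\{z_1,z_2\}$ and $e=z_3$. Finally, $p_{z_i}=y_i$ and $r_2\in\{s,s'\}$. \qed

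The set $X$ contains $g,z_1,z_2$ and, by Lemma \ref{gen}(a), one of $q_1,q_2$. Hence $\ga(H)\ge5$. Since $\{g,y_1,z_2\}$ dominates all of $G$ except $u_1$ and $u_2$, both these vertices lie in $H$. Neither is isolated in $H$, by Proposition \ref{max}, and so $L\subseteq V(H)$. For distinct $x,y\in R\cap V(H)$, the set $\{q_1,q_2,x,y\}$ does not dominate $H$. Consequently,
\begin{equation}
\label{pair}
K(x,y)\cap V(H)\ne\emptyset.
\end{equation}
By symmetry assume $s\in V(H)$. We have
$$K(s,z_3)=\{s'\},\quad K(y_1,z_2)=\{a\},\quad K(y_2,z_1)=\{b\},\quad K(a,b)=\{m_0\},$$
so (\ref{pair}) shows that $s',a,b,m_0\in V(H)$.

Put $S=M\cap V(H)$. For $m\in S$, applying (\ref{pair}) to $\{a,m\}$ and $\{z_3,m\}$ shows that $N_D(m)$ meets both $S\cap A$ and $S\cap C$. For $m\in S\cap A$ and $m'\in S\cap C$, the single vertex of $K(m,m')$ belongs to $H$. By (K1), this means that $S$ is closed and that $H$ contains every vertex of $T$ with both ends in $S$. Thus $G_S$ is an induced subgraph of $H$, and $H=G_S$ by (b) and minimality. The proof of Theorem \ref{struct} is complete. \qed

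It remains to encode satisfiability by closed sets. The first two steps below follow the classical reduction for paths avoiding forbidden pairs \cite{Gab}. The remaining steps ensure that a closed set containing a forbidden pair contains everything.

\begin{lem}
\label{red}
From a $3$-CNF formula $\varphi$, one can construct in polynomial time a scheme $D$ and a vertex $v\in M$ such that $M$ is closed and

{\rm (a)} if $\varphi$ is satisfiable, then some closed set avoids $v$;

{\rm (b)} if $\varphi$ is unsatisfiable, then $M$ is the only closed set.
\end{lem}

\pf Let $\varphi$ have $n\ge1$ clauses. We may assume that no clause contains a variable and its negation. We build a digraph in which each vertex has a {\it level} in $\mathbb Z_4$ and each arc raises the level by one.

\begin{enumerate}
\item Take vertices $c_0,\dots,c_n$ of level 0. For each occurrence $\ell$ of a literal in the $j$th clause, add a path $c_{j-1}\to\ell^1\to\ell^2\to\ell^3\to c_j$. All these vertices form the {\it core}.
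\item For each two occurrences $\ell,\ell'$ of opposite literals, where $\ell$ is in the earlier clause, add a {\it gate} $x$ with arcs $\ell^1\to x\to(\ell')^3$.
\item Add a directed path $P$ from $c_n$ to $c_0$ with new internal vertices, and a new directed cycle $E$. Their lengths are multiples of 4 greater than 4.
\item Add one arc from each vertex of $E$ to an internal vertex of $P$, one arc from each gate to $E$, and one arc from $E$ to each core vertex other than $c_0,c_n$.
\end{enumerate}

In step 4, place the heads of the arcs entering $P$ at distance at least 3 along $P$ from each other and from $c_0,c_n$. Place the ends on $E$ of the other arcs at distance at least 3 along $E$ from each other. This is possible, with the required levels, when $E$ and $P$ have suitable lengths linear in the number of core vertices and gates.

Let $D$ be the underlying graph. Let $A$ consist of levels 0 and 1, and $C$ of levels 2 and 3. Put $m_0=c_n$. Its only neighbor in $A$ is its successor on $P$. Let $v$ be any vertex of $E$.

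We check that $D$ is a scheme. It is bipartite, so only 4-cycles have to be excluded. There is none inside $E$. A 4-cycle disjoint from $E$ avoids the interior of $P$, and has two opposite vertices of odd level. Two core vertices of the same odd level have at most one common neighbor. Vertices $\ell^1$ and $(\ell')^3$ have at most one common neighbor of each even level. One of level 0 requires $\ell$ to be in a later clause than $\ell'$, and one of level 2 excludes this. So no such cycle exists.

Now suppose that a 4-cycle meets both $E$ and $D-E$. It contains two arcs from step 4 whose ends on $E$ are at distance at most 2 along $E$. One of them enters $P$. Its head has only one neighbor on $E$, and has distance at least 3 in $D-E$ from the outer end of the other arc. So the cycle cannot be completed, and $D$ is a scheme.

For each vertex, the in-neighbors lie in one of the classes $A,C$ and the out-neighbors in the other. Hence a set $S$ containing $c_n$ is closed if and only if its vertices are exactly those that have both an in-neighbor and an out-neighbor in $S$. In particular, $M$ is closed.

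(a) Fix a satisfying assignment, and choose a true literal occurrence in each clause. The paths of these occurrences, together with $P$, form a directed cycle. Let $S$ be its vertex set. No vertex of $E$ has an in-neighbor in $S$. No gate has both an in-neighbor and an out-neighbor in $S$. For an unchosen occurrence $\ell$, the vertex $\ell^1$ has no out-neighbor in $S$, while $\ell^2$ and $\ell^3$ have no in-neighbor in $S$. So $S$ is closed and avoids $v$.

(b) Let $S$ be closed. Each vertex of $P$ other than $c_0$ has just one out-neighbor, and $c_n\in S$. Hence $S$ contains $P$, and every vertex of $E$ has an out-neighbor in $S$. It follows that a vertex of $E$ belongs to $S$ as soon as one of its in-neighbors does.

Suppose that $S$ avoids $E$. Then $S$ contains no gate. Starting at $c_0$ and following out-neighbors in $S$, we find in each clause an occurrence $\ell$ with $\ell^1,\ell^2,\ell^3\in S$. No two of these are opposite, since their gate would belong to $S$. So $\varphi$ is satisfiable, a contradiction.

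Thus $S$ meets $E$, and therefore contains all of $E$. Every core vertex other than $c_0,c_n$ has an in-neighbor on $E$. By backward induction from $c_n$, the whole core lies in $S$. Finally, every gate has an in-neighbor in the core and an out-neighbor on $E$. Hence $S=M$. \qed

\noindent{\bf Proof of Theorem \ref{main}: } Given $\varphi$, take $D$ and $v$ from Lemma \ref{red}, and put $G=G(D)=G_M$. This graph is constructed in polynomial time, and it is $P_7$-free by Theorem \ref{struct}(a).

If $\varphi$ is unsatisfiable, then $M$ is the only closed set. By Theorem \ref{struct}(b) and (c), $G$ is minimal irredundance imperfect, and so $G-v$ is irredundance perfect.

If $\varphi$ is satisfiable, then $G-v$ has an induced subgraph $G_S$ with $ir(G_S)\le4<\ga(G_S)$. So $G-v$ is not $4$-irredundance perfect, and $G$ is not minimal irredundance imperfect.

Thus $\varphi\mapsto G-v$ reduces unsatisfiability to the problems in (a) and (c), and $\varphi\mapsto G$ reduces it to the problem in (b). The problem in (c) belongs to coNP. Indeed, given an induced subgraph $H$ and a set $X$ with $|X|\le k$, one can check in polynomial time that $X$ is maximal irredundant in $H$ and that $\ga(H)>|X|$. \qed

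The construction also gives a counterpart to the eleven graphs of Theorem \ref{zsv} that needs no complexity assumption.

\begin{cor}
Up to isomorphism, there are $2^{\Omega(n^{3/4})}$ minimal irredundance imperfect $P_7$-free graphs with at most $n$ vertices.
\end{cor}

\pf Let $F$ be a bipartite graph on $p$ vertices with no 4-cycle. Apply the construction of Lemma \ref{red} to a fixed unsatisfiable formula, and add $F$, with its edges directed from one side (level 1) to the other (level 2). In step 4, also give each vertex of $F$ an in-neighbor and an out-neighbor on $E$, with the same spacing rule. The same proof shows that we obtain a scheme $D$ on $O(p)$ vertices in which $M$ is closed and every closed set contains $E$, and hence equals $M$. By Theorem \ref{struct}, $G(D)$ is $P_7$-free and minimal irredundance imperfect. It has $O(p^2)$ vertices and contains the complement of $F$ as an induced subgraph.

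Choose $p=\Theta(\sqrt n)$ so that $G(D)$ has at most $n$ vertices. Subgraphs of the incidence graph of a projective plane provide $2^{\Omega(p^{3/2})}$ labelled choices of $F$. One graph on at most $n$ vertices accounts for at most $n^p=2^{O(p\log p)}$ of them, and the bound follows. \qed

Two questions remain. Irredundance perfection belongs to the class $\Pi_2^p$ by its definition, and Theorems \ref{hen} and \ref{main} determine the complexity of $k$-irredundance perfection for all $k\ne3$.

\begin{prob}
Is the recognition of irredundance perfect graphs $\Pi_2^p$-complete?
\end{prob}

\begin{prob}
Can $3$-irredundance perfect graphs be recognized in polynomial time?
\end{prob}

\end{document}
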